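\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\dc}{\vec{\chi}}
\newcommand{\bd}[1]{\overset{\text{\tiny$\leftrightarrow$}}{#1}}
\newcommand{\djoin}[1]{\mathbin{\triangledown_{#1}}}
\newcommand{\bjoin}[1]{\mathbin{\bd{\triangledown}_{#1}}}
\newcommand{\sm}{\setminus}

\begin{document}
\title{\bf Short proofs for the Haj\'os and Ore constructions of digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k\geq 3$. Bang-Jensen, Bellitto, Schweser, and Stiebitz proved that three properties of a digraph $D$ are equivalent: $D$ has chromatic number at least $k$, some subdigraph of $D$ is Haj\'os-$k$-constructible, and $D$ itself is Ore-$k$-constructible. We give a short proof that quotes no other theorem. It needs one recoloring argument and a few identities between joins, and it avoids perfect digraphs as well as the theorems of Dilworth and Urquhart. The method also shows that the Haj\'os-$k$-constructible digraphs are exactly the strongly connected digraphs of chromatic number at least $k$.
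\end{abstract}

\section{Introduction}

Recall Haj\'os' theorem~\cite{Ha61}: every graph of chromatic number at least $k\geq 3$ has a subgraph that can be built from copies of $K_k$ by Haj\'os joins and identifications of non-adjacent vertices. Ore~\cite{Ore67} merged the two operations into one, and Urquhart~\cite{Ur97} showed that Ore's operation produces the whole graph.

For a digraph $D$, Neumann-Lara~\cite{NL82} defined the \textbf{chromatic number} $\dc(D)$ as the least number of parts in a partition of its vertices into sets spanning no directed cycle. Bang-Jensen, Bellitto, Schweser, and Stiebitz~\cite[Theorems 3 and 10]{BBSS} extended the theorems of Haj\'os and Urquhart to this setting. Both extensions have to deal with digraphs whose non-arcs form a transitive relation. In their preprint this is done by a case analysis and the characterization of perfect digraphs by Andres and Hochst\"attler~\cite{AH15}, which rests on the Strong Perfect Graph Theorem~\cite{CRST06}. One can instead quote the theorem of Dilworth~\cite{Di50} or that of Gallai and Milgram~\cite{GM60}; as far as we recall, both shortcuts are noted in the journal version of~\cite{BBSS}. The second extension needs, in addition, Urquhart's theorem and five claims on auxiliary digraphs.

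In this paper, we prove both results directly from the definitions (Theorems~\ref{thm_hajos} and~\ref{thm_ore}). The outer induction is the one of Haj\'os and of~\cite{BBSS}; we simplify its two base cases. In Section~\ref{sec_hajos}, the transitive case is settled by reading off a complete subdigraph from an optimal coloring. The larger saving is in Section~\ref{sec_ore}, where six one-line identities replace both Urquhart's theorem and the five claims. In Section~\ref{sec_more} we determine all Haj\'os-$k$-constructible digraphs. We also show that Theorem~\ref{thm_hajos} implies Dilworth's theorem in a few lines, so that a proof which quotes the latter leaves the essential step to the reference.

\section{Basic Terminology}

All digraphs are finite and have no loops or parallel arcs. We write $V(D)$ and $A(D)$ for the vertex set and the arc set of $D$, and $uv$ for the arc from $u$ to $v$. The pair $[uv]=\{uv,vu\}$ is a \textbf{digon}. A digraph is \textbf{complete} if every two of its vertices are joined by a digon, and $\bd{K}_k$ is the complete digraph of order $k$. If $F$ is an arc or a digon, then $D-F$ arises by deleting $F$ and keeping all vertices, while $D+F$ arises by adding $F$ and any end-vertex of $F$ not yet present. For a new vertex $x$, the digraph $D+x$ consists of $D$ and the isolated vertex $x$. The union $D_1\cup D_2$ has vertex set $V(D_1)\cup V(D_2)$ and arc set $A(D_1)\cup A(D_2)$.

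A \textbf{coloring} of $D$ assigns colors to the vertices so that no directed cycle is monochromatic. Equivalently, no closed directed walk of positive length is monochromatic. A non-empty vertex set $I$ is \textbf{independent} if it spans no arc. In this case, $D/I$ is obtained by \textbf{identifying} the vertices of $I$ and merging parallel arcs.

Let $D_1$ and $D_2$ be disjoint digraphs with $uv_1\in A(D_1)$ and $v_2w\in A(D_2)$. To form their \textbf{directed Haj\'os join}~\cite{HK15}, delete these two arcs, merge $v_1$ and $v_2$ into one vertex $v$, and add the arc $uw$. The \textbf{bidirected Haj\'os join} is defined in the same way, with digons in place of the three arcs. A directed or bidirected \textbf{Ore join} is the corresponding Haj\'os join followed by the identification of any number of disjoint pairs $(x_1,x_2)\neq(u,w)$ with $x_i\in V(D_i)\sm\{v_i\}$.

A digraph is \textbf{Haj\'os-$k$-constructible} if it can be built from copies of $\bd{K}_k$ by directed Haj\'os joins and identifications of independent sets. It is \textbf{Ore-$k$-constructible} if it can be built from copies of $\bd{K}_k$ by Ore joins of both kinds. We denote these classes by $\mathcal{H}_k$ and $\mathcal{O}_k$, respectively. Each pair identified in an Ore join is independent, so $\mathcal{H}_k$ is closed under directed Ore joins.

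It is convenient to give identified vertices the same name from the start. The Ore joins are then precisely the digraphs
\begin{align*}
D_1\djoin{uvw}D_2&=\bigl((D_1-uv)\cup(D_2-vw)\bigr)+uw,\\
D_1\bjoin{uvw}D_2&=\bigl((D_1-[uv])\cup(D_2-[vw])\bigr)+[uw],
\end{align*}
where $u,v,w$ are distinct, each $D_i$ contains the arcs deleted from it, and $D_1$ and $D_2$ \emph{may overlap or even coincide}. Note that an arc deleted from one digraph survives if the other digraph supplies it.

\section{The Haj\'os construction}\label{sec_hajos}

We first check, as in~\cite{BBSS}, that the operations preserve lower bounds on $\dc$.

\begin{proposition}\label{prop_sound}
If $I$ is an independent set of a digraph $D$, then $\dc(D/I)\geq\dc(D)$. If $D$ is an Ore join of $D_1$ and $D_2$, then $\dc(D)\geq\min\{\dc(D_1),\dc(D_2)\}$. Hence, all members of $\mathcal{H}_k$ and $\mathcal{O}_k$ have chromatic number at least $k$.
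\end{proposition}

\begin{proof}
A directed cycle of $D$ becomes a closed directed walk in $D/I$, so colorings of $D/I$ lift to $D$. Now let $\varphi$ be a coloring of an Ore join $D$. We show that it restricts to a coloring of $D_1$ or of $D_2$. If this fails for $D=D_1\djoin{uvw}D_2$, then there are monochromatic directed paths from $w$ to $v$ in $D_2-vw$ and from $v$ to $u$ in $D_1-uv$. With $uw$ they form a monochromatic closed walk in $D$, which is impossible. If $D=D_1\bjoin{uvw}D_2$, then $\varphi(u)\neq\varphi(w)$. By symmetry, we may assume $\varphi(u)\neq\varphi(v)$, and then $\varphi$ colors $D_1$.
\end{proof}

Three distinct vertices of $D$ form a \textbf{splitting triple} $(u,v,w)$ if $uw$ is an arc of $D$, but neither $uv$ nor $vw$ is.

\begin{proposition}\label{prop_triple}
A digraph $D$ without splitting triples contains a complete digraph of order $\ell=\dc(D)$.
\end{proposition}

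\begin{proof}
Two non-adjacent vertices $x,y$ have the same out-neighbors and the same in-neighbors, since a vertex distinguishing them would yield a splitting triple. So deleting $y$ amounts to identifying $x$ and $y$, and does not lower $\dc$. Thus, we may assume that every two vertices are adjacent. For distinct vertices, write $x<y$ if $xy\notin A(D)$. As there is no splitting triple, this is a strict partial order. Incomparable vertices are joined by a digon, and within a chain all arcs point downwards. Hence, the colorings of $D$ are its partitions into chains. Fix such a partition $C_1,\ldots,C_\ell$.

In any partition into $\ell$ chains, if $x$ is the top of a chain and $x<y$, we can \textbf{switch at $y$}: cut the chain of $y$ just below $y$ and put the upper part on top of $x$. Since $\ell-1$ chains do not suffice, $y$ had an immediate predecessor in its chain, and this vertex is now a top. No vertex other than $y$ gains, loses, or changes its predecessor.

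Call a vertex \textbf{free} if it is a top after some, possibly empty, sequence of switches starting from $C_1,\ldots,C_\ell$. The top of $C_i$ is free; let $x_i$ be the lowest free vertex of $C_i$. Suppose that $x_i<x_j$. Perform switches that make $x_i$ a top, and then switch at $x_j$. The first switch at $x_j$ in this sequence turns the predecessor of $x_j$ in $C_j$ into a top, contrary to the choice of $x_j$. So $x_1,\ldots,x_\ell$ are pairwise incomparable, that is, they induce a complete digraph.
\end{proof}

The switches are the alternating paths of bipartite matching theory, carried out directly on chains; the link between matchings and chains is due to Fulkerson~\cite{Fu56}. Selecting one extreme element from each chain is familiar from Galvin's inductive proof of Dilworth's theorem~\cite{Ga94}. For another approach by local changes of chains, see Zhang~\cite{Zh26}.

\begin{theorem}[\cite{BBSS}]\label{thm_hajos}
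For $k\geq 3$, a digraph $D$ satisfies $\dc(D)\geq k$ if and only if some subdigraph of $D$ belongs to $\mathcal{H}_k$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop_sound} gives the ``if''-part. For the converse, we use induction on the number of non-arcs of $D$. If $D$ contains a $\bd{K}_k$, we are done. Otherwise, $D$ has a splitting triple $(u,v,w)$ by Proposition~\ref{prop_triple}. By induction, there are $H_1\subseteq D+uv$ and $H_2\subseteq D+vw$ in $\mathcal{H}_k$. Either one of them is a subdigraph of $D$, or $H_1\djoin{uvw}H_2$ is defined and is a subdigraph of $D$ belonging to $\mathcal{H}_k$.
\end{proof}

\section{The Ore construction}\label{sec_ore}

To obtain $D$ itself by the same induction, we need all digraphs that contain a $\bd{K}_k$. The plan of assembling these from small pieces is due to Urquhart~\cite{Ur97} and is also followed in~\cite{BBSS}. We claim no novelty for the steps that involve only digons, which are statements about graphs. In the notation of overlapping joins, each step is a single identity.

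\begin{proposition}\label{prop_clique}
For $k\geq 3$, every digraph $D$ containing a $\bd{K}_k$ belongs to $\mathcal{O}_k$.
\end{proposition}

\begin{proof}
Let $K\subseteq D$ be complete of order $k$. If $D_1$ and $D_2$ both contain $K$, and $a,b,c$ are distinct vertices of $K$, then
\begin{equation}\label{eq_union}
D_1\djoin{abc}D_2=D_1\cup D_2.
\end{equation}
Now $D$ is the union of $K$ and of digraphs of the forms $K+x$, $K+xa$, $K+ax$, and $K+xy$, where $a\in V(K)$ and $x,y\notin V(K)$. So it suffices to construct these four types.

We begin with $K+[xa]$. Choose $b\in V(K)\sm\{a\}$, and let $H$ be the complete digraph on $(V(K)\sm\{b\})\cup\{x\}$. For each $c\in V(K)\sm\{a,b\}$ in turn, replace $H$ by
\begin{equation}\label{eq_slide}
H\bjoin{xca}K=(H\cup K)-[xc];
\end{equation}
the equality holds as $H$ contains $[ca]$ and $[xa]$ throughout. Since $k\geq3$, there is at least one step, and we end with $K+[xa]$. So $K+[xa]$ and its isomorphic copy $K+[xb]$ belong to $\mathcal{O}_k$. Next, we obtain one after another
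\begin{align}
(K+[xb])\bjoin{bxa}(K+[xa])&=K+x,\\
(K+[xb])\djoin{xba}(K+[xb])&=K+[xb]+xa,\\
(K+[xb]+xa)\bjoin{bxa}(K+[xa])&=K+xa.
\end{align}
Reversing all arcs turns an Ore join into an Ore join of the reversed digraphs. Hence, $K+ax$ and its copy $K+ay$ belong to $\mathcal{O}_k$, too. The last type is
\begin{equation}
(K+xa)\djoin{xay}(K+ay)=K+xy,
\end{equation}
and so all four types are in $\mathcal{O}_k$.
\end{proof}

\begin{theorem}[\cite{BBSS}]\label{thm_ore}
For $k\geq 3$, a digraph $D$ satisfies $\dc(D)\geq k$ if and only if $D\in\mathcal{O}_k$.
\end{theorem}

\begin{proof}
Again, Proposition~\ref{prop_sound} gives the ``if''-part, and we prove the converse by induction on the number of non-arcs. If $D$ contains a $\bd{K}_k$, then Proposition~\ref{prop_clique} applies. Otherwise, $D$ has a splitting triple $(u,v,w)$ by Proposition~\ref{prop_triple}, and $D=(D+uv)\djoin{uvw}(D+vw)$ belongs to $\mathcal{O}_k$ by induction.
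\end{proof}

\section{Two consequences}\label{sec_more}

It was observed in~\cite[Theorem 5]{BBSS} that all members of $\mathcal{H}_k$ are strongly connected. Our argument shows that there is no further obstruction.

\begin{theorem}\label{thm_strong}
For $k\geq 3$, a digraph $D$ belongs to $\mathcal{H}_k$ if and only if $D$ is strongly connected and $\dc(D)\geq k$.
\end{theorem}

\begin{proof}
Let $D_1$ and $D_2$ be strongly connected. In $D_1-uv$, every vertex is reachable from $v$ and can reach $u$ or $v$. In $D_2-vw$, every vertex can reach $v$ and is reachable from $v$ or $w$. Hence, $D_1\djoin{uvw}D_2$ is strongly connected. Identifications preserve strong connectivity as well, and with Proposition~\ref{prop_sound} this gives the ``only if''-part.

Conversely, the induction step for Theorem~\ref{thm_ore} uses only a directed Ore join, and adding arcs preserves strong connectivity. So we may assume that $D$ contains a complete digraph $K$ of order $k$. The digraph in~\eqref{eq_slide} equals $K\djoin{acx}(H\djoin{xca}K)$, and therefore $K+[xa]\in\mathcal{H}_k$. Let $B_m$ consist of $K$ and a directed cycle of length $m$ meeting $K$ exactly in $a$. Then $B_2=K+[xa]$. If $z$ precedes $a$ on the cycle and $y$ is a new vertex, then $B_m\djoin{zay}(K+[ay])=B_{m+1}$. Thus, $B_m\in\mathcal{H}_k$ for all $m\geq 2$.

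Take a closed directed walk in $D$ that starts at $a$ and uses every arc, and let $m$ be its length. Map $B_m$ onto $D$ by fixing $K$ and laying the cycle along the walk. The preimage of each vertex is independent, and identifying each preimage yields $D$.
\end{proof}

Finally, we derive Dilworth's theorem from Theorem~\ref{thm_hajos}. Let $P$ be a finite partially ordered set without an antichain of size $k$, where $k\geq 3$ (smaller values are trivial). Let $D$ be the digraph on $P$ whose arcs are the pairs $xy$ with $x\not\leq y$. Then no member of $\mathcal{H}_k$ has an arc-preserving map into $D$. Indeed, $\bd{K}_k$ has none, and such a map of $H/I$ gives one of $H$. If $f$ is such a map of $D_1\djoin{uvw}D_2$, then $f(u)\not\leq f(w)$; so $f(u)\not\leq f(v)$ or $f(v)\not\leq f(w)$, and $f$ preserves the arcs of $D_1$ or of $D_2$. Now Theorem~\ref{thm_hajos} gives $\dc(D)\leq k-1$. A color class spans no digon, so $P$ is a union of at most $k-1$ chains.

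\section{Open Questions}

Proposition~\ref{prop_clique} uses $O(n^2)$ joins for a digraph of order $n$, provided that a digraph may be reused once it is built. The outer induction, however, branches at every step, so we make no progress on the question of polynomial length raised in~\cite{BBSS}. Short constructions of bidirected odd cycles by directed joins and identifications were found by Garc\'ia-Altamirano, Olsen, and Cervantes-Ojeda~\cite{GOC23}, who also remove a surplus arc by moving it onto an existing one, as we do in~\eqref{eq_slide}. Their result and Theorem~\ref{thm_strong} suggest the following question.

\begin{question}
Fix $k\geq 3$. If a strongly connected digraph of order $n$ can be built from copies of $\bd{K}_k$ by $t$ Ore joins, can it be built by a number of directed Haj\'os joins and identifications that is polynomial in $n$ and $t$?
\end{question}

\end{document}
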